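\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Aa}{\mathfrak{A}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Set-up}

\begin{document}

\title[Finite generation for adjoint foliated structures]{A short proof of finite generation for adjoint foliated structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cascini, Han, Liu, Meng, Spicer, Svaldi, and Xie showed that klt algebraically integrable adjoint foliated structures of general type have good minimal models. We give a short proof of the full form of their theorem, including termination of the MMP with scaling. The main point is that a minimal model over the space of leaves already carries a klt pair whose log canonical divisor is proportional to the adjoint canonical divisor. The proof uses toroidalization and the minimal model program for klt pairs, and no result from the minimal model program for foliations.

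Their theorems on Fano adjoint foliated structures are recovered as applications.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are complex and quasi-projective.

The canonical ring of a foliation $\Ff$ on a smooth projective variety $X$ need not be finitely generated, even on a surface \cite{McQ08}. The divisors $tK_\Ff+(1-t)K_X$ with $t<1$ behave better. They were studied on surfaces in \cite{PS19,SS23}, and for algebraically integrable foliations of any dimension in \cite{CHL24,CHL25}. Our purpose is to give a short proof of the main theorem of \cite{CHL25}, whose simplest case reads as follows.

\begin{alphthm}[{\cite[Theorem A]{CHL25}}]\label{thm: A}
Let $\Ff$ be a log canonical algebraically integrable foliation on a smooth projective variety $X$. Suppose that $K:=tK_\Ff+(1-t)K_X$ is big, where $0\le t<1$. Then a good minimal model of $K$ exists. If $t\in\Qq$, the ring $\bigoplus_{m\ge0}H^0(X,\mathcal O_X(\lfloor mK\rfloor))$ is finitely generated.
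\end{alphthm}

We prove the general form, Theorem \ref{thm: main}. It is relative, allows real boundaries, arbitrary nef parts and non-$\Qq$-factorial varieties, and includes termination of the MMP with scaling.

The original proof builds on the minimal model programs for foliations and for adjoint foliated structures, and moves the parameter continuously from $1$ down to $t$. We keep $t$ fixed and take minimal models of two ordinary klt pairs in succession, the first one over the space of leaves. The external inputs are the klt minimal model program \cite{KM98,BCHM10}, Kawamata's bound on the length of extremal rays \cite{Kaw91}, and weak toroidalization \cite{AK00,ADK13}.

The construction controls the singularities of the second pair. As a result, the other two lettered theorems of \cite{CHL25} follow quickly. For boundedness we use Birkar's theorem \cite{Bir21}, as \cite{CHL25} does.

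\begin{alphthm}[{\cite[Theorem B]{CHL25}}]\label{thm: B}
Fix $d\ge1$ and $\epsilon>0$. Consider the pairs $(X,\Ff)$ where $X$ is an $\epsilon$-lc projective variety of dimension $d$, $\Ff$ is a log canonical algebraically integrable foliation, and $-(tK_\Ff+(1-t)K_X)$ is ample for some $t\in[\epsilon,1-\epsilon]$. The set of these pairs is bounded.
\end{alphthm}

\begin{alphthm}[{\cite[Theorem C]{CHL25}}]\label{thm: C}
A potentially klt projective variety $X$ is of Fano type if it carries a log canonical algebraically integrable foliation $\Ff$ with $-(tK_\Ff+(1-t)K_X)$ ample for some $t\in[0,1]$.
\end{alphthm}

\section{General statements, earlier work, and sketch of the proof}

\subsection{MMP and good minimal models}

The terminology is recalled in Section \ref{sec: prelim}. The main theorem is the following.

\begin{thm}[{\cite[Theorem 2.1.1]{CHL25}}]\label{thm: main}
Consider a klt algebraically integrable adjoint foliated structure $\Aa/U=(X,\Ff,B,\Mm,t)/U$. Suppose that $K_\Aa$ is pseudo-effective$/U$, and that at least one of $K_\Aa$ and $B+\Mm_X$ is big$/U$.

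Then for every ample$/U$ $\Rr$-divisor $H$, a $K_\Aa$-MMP$/U$ with scaling of $H$ can be run, and each such MMP ends with a good minimal model of $\Aa/U$. A $\Qq$-factorial good minimal model of $\Aa/U$ also exists.
\end{thm}

We derive it from the following description of the models.

\begin{thm}\label{thm: structure}
Let $\Aa/U$ be as in Theorem \ref{thm: main}, and suppose that it is $\epsilon$-klt, where $0\le\epsilon<1$. Then:
\begin{enumerate}
\item $\Aa/U$ has a $\Qq$-factorial minimal model.
\item For every weak lc model $\phi\colon X\dashrightarrow X'$ of $\Aa/U$, there are $c>0$ and an $\epsilon$-klt pair $(X',\Gamma)$ with $\Gamma$ big$/U$ such that
$$\phi_*K_\Aa\sim_{\Rr,U}c(K_{X'}+\Gamma).$$
\end{enumerate}
\end{thm}

\subsection{Fano adjoint foliated structures}

The case $K_\Aa=0$ of Theorem \ref{thm: structure} (compare \cite[Theorem 9.2]{CHL25}) yields the general forms of Theorems \ref{thm: C} and \ref{thm: B}.

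\begin{thm}[{\cite[Theorem 2.4.2]{CHL25}}]\label{thm: fano}
If a potentially klt variety $X$ carries an lc algebraically integrable adjoint foliated structure $\Aa/U$ with $-K_\Aa$ ample$/U$, then $X$ is of Fano type$/U$.
\end{thm}

\begin{thm}[{\cite[Theorem 2.4.1]{CHL25}}]\label{thm: bab}
Fix $d\ge1$ and $0<\epsilon<1$. Let $\Aa=(X,\Ff,B,\Mm,t)$ range over the projective $\epsilon$-klt algebraically integrable adjoint foliated structures with $\dim X=d$, $t\ge\epsilon$, and $-K_\Aa$ ample. Then the pairs $(X,\Ff)$ are bounded.
\end{thm}

\subsection{Earlier work}

The proof of Theorem \ref{thm: main} in \cite{CHL25} starts from the case $t=1$, which comes from \cite{ACSS21,CHLX23,LMX24}. It then shows that the existence of good minimal models survives both small decreases of the parameter and limits. The limit step needs Nakayama--Zariski decompositions and an extraction theorem for non-terminal places. Running and terminating the MMP needs the cone theorem and the flips of \cite{CHL24}, as well as a foliated version of the finiteness of models. This is the only earlier proof known to us. Its strategy was recently applied to co-rank one foliations on threefolds in \cite{MV26}. We use none of these results.

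We do borrow several ideas. Passing to a toroidal model and running an MMP over the space of leaves is the method of \cite{ACSS21}. Our base $Z\times U$ plays the role of the auxiliary base $Z_U$ of \cite{LMX24}. Treating a nef foliated canonical divisor as the nef part of a generalized pair is due to \cite{CHL24}, and generalized pairs of the kind behind Theorem \ref{thm: structure}(2) also arise in the proof of \cite[Theorem 5.2]{CHL25}. Deducing termination from finiteness of models follows \cite{BCHM10}.

Theorem \ref{thm: nef} is a form of the positivity of the moduli part, which is obtained in \cite{ACSS21,CHLX23} from the foliated cone theorem. We prove it instead by Viehweg's fiber product trick \cite{Vie83}, in the spirit of \cite{Pat14,Fuj16}, with Kawamata's length bound in place of a global generation theorem.

The new step is Proposition \ref{prop: key}.

\subsection{Sketch of the proof}

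Take a toroidal model $f\colon W\to Z$ of the foliation. On it, the problem concerns a divisor
$$D=K_W+\Delta+M-tf^*(K_Z+\Sigma_Z),$$
where $(W,\Delta)$ is klt and $M$ is nef and big. Over $Z$ the last term is trivial, so $D$ has a minimal model $Y$ over $Z$ by \cite{BCHM10}.

Put $\tau=t/(1-t)$. There is an effective vertical divisor $C$ with $\tau C\le\Delta$ such that
$$(1+\tau)D=K_W+(\Delta-\tau C)+M+\tau L,$$
where $L$ is a log canonical divisor of the foliation itself. A minimal model of $L$ over $Z$ gives a decomposition $L=P+N_L$ on a higher model, and $P$ is globally nef. So $\tau P$ can be absorbed into $M$. The remaining term $\tau N_L$ may be very singular.

In \cite{CHL24} this term is removed by passing to the minimal model of $L$. That can contract too many divisors, which is the difficulty the continuity argument of \cite{CHL25} overcomes. We pass to $Y$ instead. This subtracts $(1+\tau)N_D$, where $N_D$ is the negative part of $D$ over $Z$. Since $L$ is equivalent to $D+C$ over $Z$, we have
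$$N_L\le N_D+C.$$
Hence $\tau N_L$ is cancelled by $\tau C$ and $\tau N_D$, and the resulting pair on $Y$ is klt. A second application of \cite{BCHM10} gives the good minimal model.

\medskip

\noindent\textit{Structure of the paper.} Section \ref{sec: prelim} contains definitions and the classical results that we use. Section \ref{sec: nef} shows that $P$ is nef. Theorem \ref{thm: structure} is proved in Section \ref{sec: gmm}. Section \ref{sec: scaling} treats the MMP with scaling, and Section \ref{sec: main} concludes the proofs of Theorems \ref{thm: main} and \ref{thm: A}. The Fano case occupies Section \ref{sec: fano}.

\section{Preliminaries}\label{sec: prelim}

\subsection{Notation}

Our conventions are those of \cite{KM98,BCHM10}. Divisors have real coefficients unless stated otherwise. The suffix ``$/U$'' means ``over $U$'', and varieties$/U$ are normal and projective over $U$. A divisor, $\Rr$-Cartier or not, is \emph{big$/U$} if it is $\Rr$-linearly equivalent$/U$ to the sum of an ample$/U$ divisor and an effective divisor. A variety $X$ is \emph{potentially klt} if some pair $(X,\Delta)$ is klt. It is \emph{of Fano type$/U$} if $\Delta$ can moreover be chosen with $-(K_X+\Delta)$ ample$/U$.

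From now on $0\le\epsilon<1$. A pair is \emph{$\epsilon$-klt} if all prime divisors on or over it have log discrepancy $>\epsilon$. We say \emph{sub-$\epsilon$-klt} when the boundary need not be effective. The condition holds if and only if the crepant boundary on a log resolution has coefficients $<1-\epsilon$.

\subsection{Adjoint foliated structures}

A \emph{foliation} $\Ff$ on a normal variety $X$ is a saturated subsheaf $T_\Ff\subset T_X$ closed under the Lie bracket, and $K_\Ff:=-c_1(T_\Ff)$. It is \emph{algebraically integrable} if it is generically the kernel of the differential of a dominant rational map, which is then said to \emph{induce} $\Ff$. A prime divisor $E$ on a birational model is \emph{invariant} if the local vector fields of the induced foliation are tangent to $E$. We put $\epsilon_\Ff(E)=0$ in that case, and $\epsilon_\Ff(E)=1$ otherwise.

\begin{defn}[\cite{CHL24,CHL25}]
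An \emph{adjoint foliated structure} $\Aa/U=(X,\Ff,B,\Mm,t)/U$ consists of a variety $X/U$, a foliation $\Ff$, a divisor $B\ge0$, a b-divisor $\Mm$ which descends to a nef$/U$ divisor on some birational model, and $t\in[0,1]$, such that
$$K_\Aa:=tK_\Ff+(1-t)K_X+B+\Mm_X$$
is $\Rr$-Cartier. For a projective birational morphism $h\colon W\to X$ with induced foliation $\Ff_W$, define $B_W$ by
\begin{equation}\label{eq: crepant}
h^*K_\Aa=tK_{\Ff_W}+(1-t)K_W+B_W+\Mm_W.
\end{equation}
The \emph{log discrepancy} of a prime divisor $E\subset W$ is $t\epsilon_\Ff(E)+(1-t)-\mult_EB_W$. We call $\Aa$ \emph{lc}, \emph{klt}, or \emph{$\epsilon$-klt} if all log discrepancies are $\ge0$, $>0$, or $>\epsilon$ respectively.
\end{defn}

In \cite{CHL25} these inequalities are imposed on the infimum of the log discrepancies, which implies our conditions. For a nef$/U$ divisor $H$ on $X$, let $\overline H$ be the b-divisor of its pullbacks. Adding $\overline H$ to $\Mm$ does not change log discrepancies.

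\subsection{Birational maps in the MMP}

Let $\phi\colon X\dashrightarrow Y$ be a \emph{birational contraction$/U$}, that is, a birational map$/U$ which extracts no divisor. Let $D$ be a divisor on $X$ such that $D$ and $D_Y:=\phi_*D$ are $\Rr$-Cartier. On a common resolution $p\colon T\to X$, $q\colon T\to Y$, put
$$N_\phi(D):=p^*D-q^*D_Y.$$
This divisor is $q$-exceptional. It is linear in $D$, depends only on the class of $D$ modulo $\sim_{\Rr,U}$, and is additive under composition of maps. We always compare such divisors on one sufficiently high resolution.

The map $\phi$ is \emph{$D$-non-positive} if $N_\phi(D)\ge0$. It is \emph{$D$-negative} if, in addition, every divisor contracted by $\phi$ appears in $N_\phi(D)$. Both properties are stable under composition. If $\phi$ is $D$-non-positive (resp.\ $D$-negative) and $D_Y$ is nef$/U$, then $Y$ is a \emph{weak lc model$/U$} (resp.\ a \emph{minimal model$/U$}) of $D$. A minimal model is \emph{good} if $D_Y$ is semi-ample$/U$. Models of $\Aa/U$ are models$/U$ of $K_\Aa$.

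\begin{lem}\label{lem: negativity}
In the notation above, let $\rho\colon T'\to T$ be a surjective, generically finite, projective morphism from a normal variety. If $E\ge0$ is an $\Rr$-Cartier divisor on $T'$ such that $\rho^*p^*D-E$ is nef$/U$, then $E\ge\rho^*N_\phi(D)$.
\end{lem}
\begin{proof}
Let $T'\to Y'\to Y$ be the Stein factorization. The divisor $\rho^*N_\phi(D)$ is exceptional over $Y'$, and $\rho^*N_\phi(D)-E$ is nef over $Y'$. Apply the negativity lemma \cite[Lemma 3.6.2]{BCHM10}.
\end{proof}

\begin{lem}\label{lem: compare}
In the notation above, suppose that every divisor contracted by $\phi$ has positive coefficient in $N_\phi(D)$. Then every weak lc model$/U$ (resp.\ minimal model$/U$) of $D$ is also one of $D_Y$.
\end{lem}
\begin{proof}
Let $\psi\colon X\dashrightarrow X'$ be a weak lc model. Lemma \ref{lem: negativity} gives $N_\psi(D)\ge N_\phi(D)$. So $\psi$ contracts every divisor that $\phi$ does, and $\psi\circ\phi^{-1}$ is a birational contraction. The divisor $N_{\psi\circ\phi^{-1}}(D_Y)=N_\psi(D)-N_\phi(D)$ is effective. Along the prime divisors of $Y$ it has the same coefficients as $N_\psi(D)$.
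\end{proof}

\subsection{The MMP for klt pairs}

\begin{thm}\label{thm: klt}
Let $(X,\Gamma)/U$ be a klt pair with $\Gamma$ big$/U$, and let $D:=K_X+\Gamma$.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.2]{BCHM10})} If $D$ is pseudo-effective$/U$, it has a $\Qq$-factorial minimal model$/U$. If $D$ is big$/U$, it has an ample model$/U$, that is, a weak lc model on which it becomes ample$/U$.
\item \textup{(\cite[Corollary 3.9.2]{BCHM10})} If $D$ is nef$/U$, it is semi-ample$/U$.
\item \textup{(\cite[Theorem 3.25]{KM98}, \cite[Corollary 3.8.2]{BCHM10})} The cone $\overline{NE}(X/U)$ is generated by its $D$-non-negative part and finitely many $D$-negative extremal rays. Every $D$-negative extremal ray can be contracted.
\item \textup{(\cite[Theorem 1]{Kaw91})} If $\Gamma$ is a $\Qq$-divisor and the fibers of such a contraction have dimension $\le n$, then the ray is spanned by a curve $\ell$ with $-D\cdot\ell\le2n$.
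\item \textup{(\cite[Theorem E]{BCHM10})} Fix a general ample$/U$ $\Qq$-divisor $A_0\ge0$. The klt pairs $(X,A_0+\Gamma')$, with $\Gamma'\ge0$ supported on a fixed divisor, have finitely many weak lc models$/U$ in total.
\end{enumerate}
\end{thm}

In (5), two models are identified if the induced birational map between them is an isomorphism.

\begin{defn}
An $\Rr$-Cartier divisor $D$ on $X/U$ is \emph{$\epsilon$-classical$/U$} if $D\sim_{\Rr,U}c(K_X+\Gamma)$ for some $c>0$ and some $\epsilon$-klt pair $(X,\Gamma)$ with $\Gamma$ big$/U$. When $\epsilon=0$ we say \emph{classical$/U$}.
\end{defn}

Thus Theorem \ref{thm: klt}(1)--(3) apply to classical divisors. The next two lemmas are standard perturbation arguments.

\begin{lem}\label{lem: descent}
Let $q\colon T\to Y$ be a birational morphism$/U$ and let $D$ be an $\Rr$-Cartier divisor on $Y$. Suppose that
$$q^*D\sim_{\Rr,U}c(K_T+\Gamma_T+Q),$$
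where $c>0$, $(T,\Gamma_T)$ is sub-$\epsilon$-klt, $q_*\Gamma_T\ge0$, and $Q$ is nef$/U$ and big$/U$. Then $D$ is $\epsilon$-classical$/U$, with the same $c$.
\end{lem}
\begin{proof}
Write $Q\sim_{\Rr,U}A+E$ with $A$ ample$/U$ and $E\ge0$, and let $0<\eta\ll1$. Represent the ample$/U$ divisor $(1-\eta)Q+\eta A$ by a general effective divisor with small coefficients, and add $\eta E$. This gives $0\le Q'\sim_{\Rr,U}Q$ with $(T,\Gamma_T+Q')$ sub-$\epsilon$-klt. The divisor $\Gamma:=q_*(\Gamma_T+Q')$ is effective and big$/U$. We have $D\sim_{\Rr,U}c(K_Y+\Gamma)$ and $q^*(K_Y+\Gamma)=K_T+\Gamma_T+Q'$, so $(Y,\Gamma)$ is $\epsilon$-klt.
\end{proof}

\begin{lem}\label{lem: classical}
Let $D$ be an $\epsilon$-classical$/U$ divisor on $X$.
\begin{enumerate}
\item We may write $D\sim_{\Rr,U}c(K_X+\Gamma_0+A)$ with $(X,\Gamma_0)$ $\epsilon$-klt and $A$ ample$/U$.
\item The transform of $D$ on any weak lc model$/U$ of $D$ is $\epsilon$-classical$/U$.
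\item For any $\Rr$-Cartier divisor $H$ there is $\eta>0$ such that the divisors $D+sH$ with $|s|\le\eta$ are classical$/U$ and have finitely many weak lc models$/U$ in total.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\Gamma\sim_{\Rr,U}A'+E$ with $A'$ ample$/U$ and $E\ge0$, take $\Gamma_0=(1-\eta)\Gamma+\eta E$ and $A=\eta A'$ for $0<\eta\ll1$.

(2) Push $\Gamma$ forward. It stays big$/U$, and log discrepancies do not decrease.

(3) Choose a small general ample$/U$ $\Qq$-divisor $A_0$ and $\eta>0$ such that $(X,\Gamma_0+A_0)$ is klt and both $A-A_0\pm\frac\eta cH$ are ample$/U$. Then $D\pm\eta H\sim_{\Rr,U}c(K_X+A_0+\Gamma_\pm)$ for klt pairs $(X,A_0+\Gamma_\pm)$ with $\Gamma_\pm\ge0$. Apply Theorem \ref{thm: klt}(5) to the segment joining $\Gamma_-$ and $\Gamma_+$.
\end{proof}

\subsection{Toroidal morphisms}

Let $W$ and $Z$ be smooth varieties of dimensions $d$ and $n$, with reduced simple normal crossing divisors $\Sigma_W$ and $\Sigma_Z$. We call a dominant morphism $f\colon W\to Z$ \emph{toroidal} if $f^{-1}(\Sigma_Z)\subset\Sigma_W$ and $f^*\Omega^1_Z(\log\Sigma_Z)$ is a subbundle of $\Omega^1_W(\log\Sigma_W)$. This holds for the formally monomial morphisms of \cite{ADK13}.

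\begin{thm}[{\cite[Theorem 1.1]{ADK13}, after \cite{AK00}}]\label{thm: toroidalization}
Let $X\to Z_0$ be a dominant morphism of varieties and let $X_0\subsetneq X$ be closed. There are projective birational morphisms $W\to X$ and $Z\to Z_0$ from smooth varieties such that the induced map is a toroidal morphism $(W,\Sigma_W)\to(Z,\Sigma_Z)$, and $W\setminus\Sigma_W$ maps isomorphically onto an open subset of $X\setminus X_0$.
\end{thm}

\emph{Toric coordinates} at $w\in W$ are analytic germs $x_1,\dots,x_d$ such that the $x_i-x_i(w)$ are local coordinates and $\Sigma_W=\{x_1\cdots x_d=0\}$ near $w$. Some of the $x_i$ may be units. The following lemma is well known; compare \cite[Theorem 3.5]{Kat89} and \cite[Proposition 3.6]{ACSS21}.

\begin{lem}\label{lem: toroidal}
Let $f$ be toroidal, let $\Ff_W$ be the induced foliation, and let $G$ be the reduced divisor $f^{-1}(\Sigma_Z)$.
\begin{enumerate}
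\item Given any toric coordinates $z_1,\dots,z_n$ at $f(w)$, there are toric coordinates at $w$ with $f^*z_j=\prod_ix_i^{a_{ij}}$, where $(a_{ij})$ is an integer matrix of rank $n$.
\item The components of $G$ are invariant, and $K_{\Ff_W}\sim K_W+G-f^*(K_Z+\Sigma_Z)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $x_1,\dots,x_k$ define the branches of $\Sigma_W$ at $w$. For $v\in\mathbb Z^n$ write $f^*z^v=u(v)x^{a(v)}$, where $u(v)$ is a unit and $a\colon\mathbb Z^n\to\mathbb Z^k$ is linear. Split $\mathbb Z^n=\ker a\oplus\Lambda$. The group of analytic units is divisible, so after multiplying the $x_i$ by units we may assume $u|_\Lambda=1$.

Let $x_{k+1},\dots,x_l$ be the values of $u$ on a basis of $\ker a$. Their logarithmic differentials are independent in the fiber of $\Omega^1_W(\log\Sigma_W)$ at $w$, and have no residues. So $x_1,\dots,x_l$ extend to toric coordinates, in which $f$ is monomial. The rank is $n$ by the subbundle condition.

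(2) A branch $\{x_i=0\}$ of $\Sigma_W$ lies in $G$ exactly when some $a_{ij}$ is nonzero. A vector field which kills $f^*z_j$ is then tangent to that branch. The form $f^*(d\log z_1\wedge\dots\wedge d\log z_n)$ defines $\Ff_W$. Its coefficients with respect to the $d\log x_i$ are the maximal minors of $(a_{ij})$. So it has simple poles along $G$, no other poles, and no divisorial zeros. Hence the conormal sheaf of $\Ff_W$ has determinant $f^*(K_Z+\Sigma_Z)-G$.
\end{proof}

\section{Positivity via fiber products}\label{sec: nef}

In this section we show that the foliated log canonical divisor becomes globally nef on its minimal model over the space of leaves. The following notation is also used in Section \ref{sec: gmm}.

\begin{setup}\label{setup}
We are given the following data.
\begin{enumerate}
\item A toroidal morphism $f\colon(W,\Sigma_W)\to(Z,\Sigma_Z)$, where $W$ is projective over $U$ and $Z$ is projective of dimension $n$. We put $G:=f^{-1}(\Sigma_Z)$, with reduced structure, and $J:=K_Z+\Sigma_Z$.
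\item A number $t\in[0,1)$, and a divisor $\Delta\ge tG$ supported on $\Sigma_W$ with coefficients $<1-\epsilon$. We write $\Delta=\Delta^h+\Delta^v$, where $\Delta^v$ is the part supported on $G$.
\item A nef$/U$ and big$/U$ divisor $M$ on $W$.
\end{enumerate}
We define
$$D:=K_W+\Delta+M-tf^*J,\qquad L:=K_W+\Delta^h+G+M-f^*J.$$
The morphism $f$ need not be proper or equidimensional, but $W\to Z\times U$ is projective.
\end{setup}

\begin{lem}\label{lem: length}
Let $(V,\Theta)/S$ be a $\Qq$-factorial klt pair with $\Theta$ big$/S$. Let $g\colon V\to Z$ be a morphism to a projective variety of dimension $n$, and let $H$ be an ample Cartier divisor on $Z$. If $K_V+\Theta$ is nef over $Z\times S$, then $K_V+\Theta+2ng^*H$ is nef$/S$.
\end{lem}
\begin{proof}
Otherwise the latter divisor is negative on an extremal ray $R$ of $\overline{NE}(V/S)$. This ray is $(K_V+\Theta)$-negative, so $g$ contracts no curve in $R$. The fibers of the contraction of $R$ are therefore finite over $Z$, and have dimension $\le n$.

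Choose a nearby klt $\Qq$-boundary $\Theta'$ with $(K_V+\Theta'+2ng^*H)\cdot R<0$. Theorem \ref{thm: klt}(4) gives a curve $\ell$ in $R$ with $-(K_V+\Theta')\cdot\ell\le2n\le2ng^*H\cdot\ell$, a contradiction.
\end{proof}

\begin{lem}\label{lem: product}
In Set-up \ref{setup}, let $m\ge1$. There are a normal variety $V$, a finite morphism $(p_1,\dots,p_m)\colon V\to W^m$, and a morphism $\delta\colon W\to V$ such that:
\begin{enumerate}
\item $p_i\circ\delta=\mathrm{id}_W$, and $g:=f\circ p_i$ does not depend on $i$.
\item For some $\eta\in(0,1)$ and some klt pair $(V,\Theta)$ with $\Theta$ big$/U^m$,
$$\sum_ip_i^*L+g^*(J-\eta\Sigma_Z)\sim_{\Rr,U^m}K_V+\Theta.$$
\end{enumerate}
For $m=1$ we have $V=W$.
\end{lem}
\begin{proof}
The open set $W^\circ:=W\setminus\Sigma_W$ is smooth over $Z$. Let $V^\circ$ be the connected component of the $m$-fold product $W^\circ\times_Z\dots\times_ZW^\circ$ which contains the diagonal. It is smooth. Let $V$ be the normalization of its closure in $W^m$. Since $W$ is normal, the diagonal lifts to $\delta\colon W\to V$. This gives (1).

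Let $\Sigma_V:=V\setminus V^\circ$ and $G_V:=g^{-1}(\Sigma_Z)$, with reduced structures. To describe $V$ over a point $(w_1,\dots,w_m)$, apply Lemma \ref{lem: toroidal}(1) at each $w_i$, with the same coordinates on $Z$. This identifies $W^m$ locally with an open subset of $\mathbb A^{dm}$. The fiber product of the $W^\circ$ becomes the subgroup of $\mathbb G_m^{dm}$ on which the $m$ monomial maps agree. That subgroup is a finite union of translates of a subtorus. Hence $(V,\Sigma_V)$ is analytically locally a normal toric variety with its toric boundary, and in particular it is lc.

The coordinates defining $\Sigma_W-G$ do not occur in the monomials, so they split off as factors $\mathbb A^1$. Thus
\begin{equation}\label{eq: boundary}
\Sigma_V=G_V+\sum_ip_i^*(\Sigma_W-G).
\end{equation}
The canonical isomorphism $\omega_{V^\circ/Z}\cong\bigotimes_ip_i^*\omega_{W^\circ/Z}$ matches the torus-invariant relative volume forms up to nonzero constants. Invariant volume forms generate toric log canonical sheaves. So the isomorphism extends over $V$ and gives
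\begin{equation}\label{eq: canonical}
K_V+\Sigma_V-g^*J\sim\sum_ip_i^*(K_W+\Sigma_W-f^*J).
\end{equation}

For $0<\eta\ll1$, the divisor $\Theta_0:=G_V-\eta g^*\Sigma_Z+\sum p_i^*\Delta^h$ is effective. By \eqref{eq: boundary}, $\Sigma_V-\Theta_0$ is effective and $\Rr$-Cartier, with support $\Sigma_V$. Since $(V,\Sigma_V)$ is lc and $V^\circ$ is smooth, $(V,\Theta_0)$ is klt. By \eqref{eq: boundary} and \eqref{eq: canonical},
$$\sum_ip_i^*L+g^*(J-\eta\Sigma_Z)\sim_\Rr K_V+\Theta_0+\sum_ip_i^*M.$$
The divisor $\sum p_i^*M$ is nef$/U^m$. It is also big$/U^m$, because each $p_i$ is surjective and $\sum p_i^*A$ is ample$/U^m$ whenever $A$ is ample$/U$. Now (2) follows from Lemma \ref{lem: descent} with $q=\mathrm{id}$.
\end{proof}

\begin{thm}\label{thm: nef}
In Set-up \ref{setup}, suppose that $L$ is pseudo-effective over $Z\times U$. Then $L$ has a minimal model $\psi\colon W\dashrightarrow W'$ over $Z\times U$, and $\psi_*L$ is nef over $U$.
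\end{thm}
\begin{proof}
The model exists by Lemma \ref{lem: product} with $m=1$ and Theorem \ref{thm: klt}(1). On a resolution $p\colon T\to W$ of $\psi$, write $p^*L=P+N$ with $N:=N_\psi(L)\ge0$. Then $P$ is nef over $Z\times U$, and we must show that it is nef$/U$. Fix an ample Cartier divisor $H$ on $Z$.

\medskip

\noindent\textbf{Step 1.} We first work on the fiber product. Let $m\ge1$, take $V$ and $\eta$ from Lemma \ref{lem: product}, and put $L_V:=\sum p_i^*L$. Let $\nu\colon\widetilde V\to V$ be a resolution on which each $p_i$ lifts to a morphism $\tilde p_i\colon\widetilde V\to T$. Then
$$\nu^*L_V=\sum_i\tilde p_i^*P+\sum_i\tilde p_i^*N.$$
The first sum is nef over $Z\times U^m$ and the second is effective. So $L_V$ is pseudo-effective over $Z\times U^m$. By Lemma \ref{lem: product}(2) and Theorem \ref{thm: klt}(1), it has a $\Qq$-factorial minimal model $\chi\colon V\dashrightarrow V'$ over $Z\times U^m$.

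We may assume that $\nu$ resolves $\chi$. Write $\nu^*L_V=P_V+N_V$ with $N_V:=N_\chi(L_V)$. By Lemma \ref{lem: negativity},
\begin{equation}\label{eq: upper}
0\le N_V\le\sum_i\tilde p_i^*N.
\end{equation}
Lemma \ref{lem: length}, applied to $(V',\chi_*\Theta)/U^m$, shows that
\begin{equation}\label{eq: twisted}
P_V+\nu^*g^*(J-\eta\Sigma_Z+2nH)\quad\text{is nef}/U^m.
\end{equation}

\medskip

\noindent\textbf{Step 2.} We restrict to the diagonal. Choose a subvariety of $\widetilde V$ which is generically finite over $\delta(W)$ and maps onto it, and let $\tilde\delta\colon T'\to\widetilde V$ be its normalization. The maps $\tilde p_i\circ\tilde\delta$ agree after composition with the birational morphism $p$, and these compositions are surjective. So they all equal one surjective, generically finite, projective morphism $\rho\colon T'\to T$.

In particular, the image of $\tilde\delta$ is not contained in $\Supp\sum\tilde p_i^*N$. We may therefore pull back \eqref{eq: upper} and get $0\le\tilde\delta^*N_V\le m\rho^*N$. On the other hand,
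$$m\rho^*p^*L-\tilde\delta^*N_V\sim_\Rr\tilde\delta^*P_V$$
is nef over $Z\times U$, so $\tilde\delta^*N_V\ge m\rho^*N$ by Lemma \ref{lem: negativity}. Hence equality holds, and $\tilde\delta^*P_V\sim_\Rr m\rho^*P$.

Pulling back \eqref{eq: twisted} to $T'$, we conclude that
$$P+\tfrac1m\,p^*f^*(J-\eta\Sigma_Z+2nH)$$
is nef$/U$. Here $\eta$ depends on $m$ but stays in $(0,1)$. Letting $m\to\infty$ shows that $P$ is nef$/U$.
\end{proof}

\section{Existence of good minimal models}\label{sec: gmm}

This section proves Theorem \ref{thm: structure}. The next proposition is the main step of the paper.

\begin{prop}\label{prop: key}
In Set-up \ref{setup}, suppose that $D$ is pseudo-effective over $Z\times U$. Then $D$ has a minimal model $\phi\colon W\dashrightarrow Y$ over $Z\times U$, and
$$D_Y\sim_{\Rr,U}(1-t)(K_Y+\Gamma)$$
for an $\epsilon$-klt pair $(Y,\Gamma)$ with $\Gamma$ big$/U$.
\end{prop}
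\begin{proof}
Over $Z\times U$, the divisor $D$ is equivalent to $K_W+\Delta+M$, which is classical by Lemma \ref{lem: descent}. So $\phi$ exists by Theorem \ref{thm: klt}(1).

Put $\tau:=t/(1-t)$ and $C:=G-\Delta^v$. Since $tG\le\Delta^v\le G$, we have $0\le C\le(1-t)G$, and hence
\begin{equation}\label{eq: room}
\tau C\le tG\le\Delta.
\end{equation}
From $L=K_W+\Delta+C+M-f^*J$ and $(1+\tau)t=\tau$ we get
\begin{align}
L&=D+C-(1-t)f^*J,\label{eq: L}\\
(1+\tau)D&=K_W+\Delta-\tau C+M+\tau L.\label{eq: D}
\end{align}

By \eqref{eq: L}, $L$ is pseudo-effective over $Z\times U$. Let $\psi$ be its minimal model from Theorem \ref{thm: nef}. Choose $p\colon T\to W$ resolving both $\phi$ and $\psi$, with induced morphism $q\colon T\to Y$. Write
$$p^*D=q^*D_Y+N_D,\qquad p^*L=P+N_L,$$
where $N_D:=N_\phi(D)\ge0$, $N_L:=N_\psi(L)\ge0$, and $P$ is nef$/U$. By \eqref{eq: L}, the divisor
$$p^*L-(N_D+p^*C)=q^*D_Y-(1-t)p^*f^*J$$
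is nef over $Z\times U$. So Lemma \ref{lem: negativity} gives
\begin{equation}\label{eq: key}
N_L\le N_D+p^*C.
\end{equation}

Write $K_T+\Delta_T=p^*(K_W+\Delta)$. Pull back \eqref{eq: D} and subtract $(1+\tau)N_D$. The result is
$$(1+\tau)q^*D_Y=K_T+\Gamma_T+Q,$$
where
$$\Gamma_T:=\Delta_T-N_D-\tau(N_D+p^*C-N_L),\qquad Q:=p^*M+\tau P.$$
The divisor $Q$ is nef$/U$ and big$/U$. By \eqref{eq: key} we have $\Gamma_T\le\Delta_T$, so $(T,\Gamma_T)$ is sub-$\epsilon$-klt. Finally, $q$ contracts $N_D$ and all $p$-exceptional divisors, so \eqref{eq: room} gives
$$q_*\Gamma_T=\phi_*(\Delta-\tau C)+\tau q_*N_L\ge0.$$
Lemma \ref{lem: descent} applies with $c=1/(1+\tau)=1-t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: structure}]
If $\Ff=T_X$, then neither $K_\Aa$ nor the log discrepancies depend on $t$, and we set $t=0$. Otherwise $X$ contains an invariant prime divisor, namely a component of a general level set of a nonconstant rational first integral. Its log discrepancy is at most $1-t$. In both cases $t<1-\epsilon$.

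\medskip

\noindent\textbf{Step 1.} We pass to Set-up \ref{setup}. By assumption, $K_\Aa$ or $B+\Mm_X$ is $\Rr$-linearly equivalent$/U$ to $A+E$, with $A$ ample$/U$ and $E\ge0$. Take a model of $X$ to which $\Mm$ descends and on which $\Ff$ is induced by a dominant morphism to a projective variety. Apply Theorem \ref{thm: toroidalization} to this morphism. We obtain a projective birational morphism $h\colon W\to X$ and a toroidal morphism $f\colon W\to Z$ inducing $\Ff_W$, with $Z$ projective. We may arrange that $\Sigma_W$ contains the $h$-exceptional divisors and $h^{-1}(\Supp(B+E))$.

The divisor $B_W$ of \eqref{eq: crepant} is supported on $\Sigma_W$. Since $\Aa$ is $\epsilon$-klt and $G$ is invariant, the coefficients of $B_W+tG$ are $<1-\epsilon$. For $0<\eta\ll1$, define $a$, $B'$, and $M$ as follows.
\begin{itemize}
\item If $K_\Aa\sim_{\Rr,U}A+E$, put
$$a:=1+\eta,\qquad B':=B_W+\eta h^*E,\qquad M:=\Mm_W+\eta h^*A.$$
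\item If $B+\Mm_X\sim_{\Rr,U}A+E$, then $tK_\Ff+(1-t)K_X+E\sim_{\Rr,U}K_\Aa-A$ is $\Rr$-Cartier. Write its pullback as $tK_{\Ff_W}+(1-t)K_W+E_W$, and put
$$a:=1,\qquad B':=(1-\eta)B_W+\eta E_W,\qquad M:=(1-\eta)\Mm_W+\eta h^*A.$$
\end{itemize}
In either case $M$ is nef$/U$ and big$/U$, and $h_*B'\ge0$. The divisor $B'+tG$ is supported on $\Sigma_W$ and has coefficients $<1-\epsilon$. By Lemma \ref{lem: toroidal}(2),
\begin{align*}
ah^*K_\Aa&\sim_{\Rr,U}tK_{\Ff_W}+(1-t)K_W+B'+M\\
&\sim_\Rr K_W+B'+tG+M-tf^*J.
\end{align*}

Since $t<1-\epsilon$, we can choose $F\ge0$, whose components are exactly the $h$-exceptional prime divisors, such that $B'+F\ge0$ and $\Delta:=B'+F+tG$ still has coefficients $<1-\epsilon$. We are now in Set-up \ref{setup}, with
$$D\sim_{\Rr,U}ah^*K_\Aa+F.$$

\medskip

\noindent\textbf{Step 2.} We take the two minimal models. The divisor $D$ is pseudo-effective over $U$, hence over $Z\times U$. Proposition \ref{prop: key} gives a $D$-negative map $W\dashrightarrow Y$ such that $D_Y$ is $\epsilon$-classical$/U$. As $D_Y$ is pseudo-effective$/U$, it has a $\Qq$-factorial minimal model $Y'$ over $U$ by Theorem \ref{thm: klt}(1). Then $Y'$ is a minimal model$/U$ of $D$, and $D_{Y'}$ is $\epsilon$-classical$/U$ by Lemma \ref{lem: classical}(2).

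\medskip

\noindent\textbf{Step 3.} We return to $X$. Since $N_h(D)=F$, Lemma \ref{lem: compare} applied to $h$ shows that $Y'$ is a minimal model$/U$ of $K_\Aa$. This proves (1). The same lemma applied to $X\dashrightarrow Y'$ shows that every weak lc model$/U$ of $K_\Aa$ is one of $D_{Y'}$. So (2) follows from Lemma \ref{lem: classical}(2).
\end{proof}

\begin{rem}
The first of the two minimal models is needed, because $K_\Aa$ itself may fail to be classical. Let $X$ be the blow-up at one point of a product $Z_1\times Z_2$ of curves of genus $\ge2$, with exceptional curve $E$. Let $K_i$ be the pullback of $K_{Z_i}$, and let $\Ff$ be induced by $X\to Z_2$. Then
$$K:=tK_\Ff+(1-t)K_X=K_1+(1-t)K_2+E.$$
Suppose that $aK\equiv K_X+\Gamma$ with $\Gamma\ge0$. Intersecting with a general fiber over $Z_1$ gives $a(1-t)\ge1$. Intersecting with $E$ gives $\mult_E\Gamma\ge a-1$. So $(X,\Gamma)$ is not klt when $\frac12\le t<1$.
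\end{rem}

\section{MMP with scaling}\label{sec: scaling}

We now show that each step of the MMP with scaling is a step for some klt pair, and that the program stops. Throughout this section $\Aa/U$ and $H$ are as in Theorem \ref{thm: main}. For $s\ge0$ put $D_s:=K_\Aa+sH$. Theorem \ref{thm: structure} applies to every $D_s$, since it is the canonical divisor of $(X,\Ff,B,\Mm+s\overline H,t)$.

As in \cite{CHL25}, the program is defined without assuming $\Qq$-factoriality. Start with $X_1:=X$. Given $X_i$, let $D_{s,i}$ be the transform of $D_s$, and put
$$\lambda_i:=\inf\{s\ge0\mid D_{s,i}\text{ is nef}/U\}.$$
If $\lambda_i=0$, stop. Otherwise choose an extremal ray $R$ of $\overline{NE}(X_i/U)$ with
\begin{equation}\label{eq: ray}
D_{0,i}\cdot R<0=D_{\lambda_i,i}\cdot R.
\end{equation}
Let $X_i\to S_i$ be its contraction, and let $X_{i+1}$ be the ample model of $D_{0,i}$ over $S_i$. For $\Qq$-factorial $X_i$ this is the usual divisorial contraction or flip.

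\begin{prop}\label{prop: run}
Whenever $\lambda_i>0$, a ray satisfying \eqref{eq: ray} exists. For every such ray, the step $\phi_i\colon X_i\dashrightarrow X_{i+1}$ exists, $\lambda_{i+1}\le\lambda_i$, and $\phi_i$ is $D_{0,i}$-negative with $N_{\phi_i}(D_{0,i})\ne0$. Each $X_i$ is a weak lc model$/U$ of $D_{\lambda_i}$.
\end{prop}
\begin{proof}
We show by induction that all $D_{s,i}$ are $\Rr$-Cartier, that $\lambda_i<\infty$, and that $X\dashrightarrow X_i$ is $D_s$-non-positive for $s\le\lambda_i$. This is clear for $i=1$, and it implies that $X_i$ is a weak lc model$/U$ of $D_{\lambda_i}$.

Suppose that $\lambda_i>0$. By Theorem \ref{thm: structure}(2), $D_{\lambda_i,i}$ is classical$/U$. By Lemma \ref{lem: classical}(3), so is $D_{\mu,i}$ for some $0<\mu<\lambda_i$. Apply Theorem \ref{thm: klt}(3) to $D_{\mu,i}$. If $D_{\lambda_i,i}$ were positive on each of the finitely many negative rays, then $D_{s,i}$ would be nef$/U$ for some $s<\lambda_i$. So it vanishes on one of them, and that ray satisfies \eqref{eq: ray} by linearity in $s$.

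Conversely, any ray $R$ satisfying \eqref{eq: ray} is $D_{\mu,i}$-negative, so it has a contraction $X_i\to S_i$. This is birational because $D_{0,i}$ is pseudo-effective$/U$. The divisor $D_{\lambda_i,i}$ is semi-ample$/U$ by Theorem \ref{thm: klt}(2), and it vanishes on $R$. So it is $\Rr$-linearly equivalent to the pullback of a nef$/U$ divisor on $S_i$, and
$$D_{s,i}\sim_{\Rr,S_i}\frac{\lambda_i-s}{\lambda_i-\mu}\,D_{\mu,i}\quad\text{for all }s.$$
By Theorem \ref{thm: klt}(1), $D_{\mu,i}$ has an ample model $X_{i+1}$ over $S_i$, which is then also that of $D_{0,i}$. It follows that all $D_{s,i+1}$ are $\Rr$-Cartier, that $\phi_i$ is $D_{s,i}$-non-positive for $s\le\lambda_i$, and that $D_{\lambda_i,i+1}$ is nef$/U$. This completes the induction.

Finally, the effective divisor $N_{\phi_i}(D_{0,i})$ is negative on every curve which maps onto a curve of $X_i$ contracted in $S_i$. So it is nonzero, and it contains every divisor contracted by $\phi_i$.
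\end{proof}

\begin{prop}\label{prop: terminate}
Every such program terminates.
\end{prop}
\begin{proof}
Suppose not, and let $\lambda:=\lim\lambda_i\ge0$. By Theorem \ref{thm: structure}, $D_\lambda$ has a $\Qq$-factorial minimal model $\phi\colon X\dashrightarrow Y$ over $U$, and $\phi_*D_\lambda$ is classical$/U$.

The finitely many divisors contracted by $\phi$ have positive coefficients in $N_\phi(D_\lambda)$, and hence in $N_\phi(D_{\lambda_i})$ for $i\gg0$. For these $i$, Lemma \ref{lem: compare} shows that $X_i$ is a weak lc model$/U$ of
$$\phi_*D_{\lambda_i}=\phi_*D_\lambda+(\lambda_i-\lambda)\phi_*H.$$
By Lemma \ref{lem: classical}(3), the map $X_i\dashrightarrow X_j$ is an isomorphism for some $i<j$. Then $\sum_{k=i}^{j-1}N_{\phi_k}(D_{0,k})=0$. This is impossible, since each term is effective and nonzero by Proposition \ref{prop: run}.
\end{proof}

\section{Proof of the main theorems}\label{sec: main}

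\begin{proof}[Proof of Theorem \ref{thm: main}]
By Propositions \ref{prop: run} and \ref{prop: terminate}, the MMP with scaling can be run, and it always ends with a minimal model of $\Aa/U$. A $\Qq$-factorial minimal model exists by Theorem \ref{thm: structure}(1). Every minimal model is good, by Theorem \ref{thm: structure}(2) and Theorem \ref{thm: klt}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: A}]
The log discrepancy of a divisor with respect to $(X,\Ff,0,\mathbf 0,t)$ is an affine function of $t$. It is $\ge1$ at $t=0$ and $\ge0$ at $t=1$. So the structure is klt for $t<1$, and Theorem \ref{thm: main} gives a good minimal model $\phi$. Since $N_\phi(K)$ is effective and exceptional over this model, $K$ and $\phi_*K$ have the same section ring. For $t\in\Qq$ this is the section ring of a semi-ample $\Qq$-divisor, so it is finitely generated.
\end{proof}

\section{Fano type and boundedness}\label{sec: fano}

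The remaining theorems rest on the following special case of Theorem \ref{thm: structure}.

\begin{prop}\label{prop: fano}
Let $\Aa/U=(X,\Ff,B,\Mm,t)/U$ be $\epsilon$-klt and algebraically integrable, with $-K_\Aa$ ample$/U$. Then $-(K_X+\Gamma_0)$ is ample$/U$ for some $\epsilon$-klt pair $(X,\Gamma_0)$.
\end{prop}
\begin{proof}
Add $\overline{-K_\Aa}$ to $\Mm$. The new structure is $\epsilon$-klt with canonical divisor $0$, so $X$ is a weak lc model of it. The divisor $B+\Mm_X-K_\Aa$ is big$/U$. By Theorem \ref{thm: structure}(2), the zero divisor is $\epsilon$-classical$/U$. Now apply Lemma \ref{lem: classical}(1).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: fano} and \ref{thm: C}]
Let $(X,\Delta)$ be klt. For $0<\eta\ll1$, the structure
$$\bigl(X,\Ff,(1-\eta)B+\eta\Delta,(1-\eta)\Mm,(1-\eta)t\bigr)$$
is klt, and its canonical divisor $(1-\eta)K_\Aa+\eta(K_X+\Delta)$ is anti-ample$/U$. Proposition \ref{prop: fano} gives Theorem \ref{thm: fano}.

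In Theorem \ref{thm: C}, either $t=1$, or $K_X$ is $\Qq$-Cartier and $X$ is klt. In both cases $(X,\Ff,0,\mathbf 0,t)$ is lc, so Theorem \ref{thm: fano} applies.
\end{proof}

Boundedness is meant as in \cite{CHL25}. We must find finitely many flat projective morphisms $\mathcal X\to S$ of normal varieties with normal fibers, and foliations $T_{\mathcal G}\subset T_{\mathcal X/S}$. On each closed fiber, $T_{\mathcal X/S}$ must restrict to the tangent sheaf and $T_{\mathcal G}$ to a foliation of the same rank. Every given pair $(X,\Ff)$ must occur as such a fiber.

\begin{proof}[Proof of Theorems \ref{thm: bab} and \ref{thm: B}]
For $\epsilon>0$, the projective varieties of dimension $d$ which carry an $\epsilon$-lc pair with nef and big anti-log canonical divisor are bounded \cite[Theorem 1.1]{Bir21}. By Proposition \ref{prop: fano}, this applies to the varieties $X$ of Theorem \ref{thm: bab}. So they are fibers of finitely many flat projective families $\mathcal X\to S$ with smooth bases and normal fibers. After stratifying, $T_{\mathcal X/S}$ is flat over $S$ and commutes with base change.

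Fix a relatively very ample divisor on each family, and let $H$ be its restriction to $X$. The positive number $-K_X\cdot H^{d-1}$ takes finitely many values. Since $-(tK_\Ff+(1-t)K_X)$ is big and $t\ge\epsilon$,
$$c_1(T_X/T_\Ff)\cdot H^{d-1}=(K_\Ff-K_X)\cdot H^{d-1}\le-\tfrac1\epsilon K_X\cdot H^{d-1}.$$
Grothendieck's lemma (\cite[Lemme 2.5]{Gro61}, see also \cite[Lemma 1.7.9]{HL10}) says that the torsion-free quotients of the fibers of a fixed coherent sheaf are bounded if their degrees are bounded above. Hence the quotients $T_X/T_\Ff$ are points of relative Quot schemes of finite type.

In these schemes, the locus where the quotient is torsion-free and the kernel is closed under the Lie bracket is constructible. Stratify it into smooth varieties. The pullbacks of $\mathcal X$ to the strata, with the universal kernels, are the required families. This proves Theorem \ref{thm: bab}.

In Theorem \ref{thm: B}, the log discrepancies of $(X,\Ff,0,\mathbf 0,t)$ are at least $(1-t)\epsilon\ge\epsilon^2$. So Theorem \ref{thm: bab} applies with $\epsilon^2/2$ in place of $\epsilon$.
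\end{proof}

\end{document}
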